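# The cohomological invariants of hyperelliptic curves and admissible double covers in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any field of characteristic different from 2, and for every $g\ge2$, we determine the cohomological invariants of the stack $\mathcal H_g$ of hyperelliptic curves and of its compactification $\widetilde{\mathcal H}_g$ by admissible double covers. For odd $g$ this requires an invariant of degree $g+2$ that had not been constructed over a general field. We obtain it from a quadratic form built from the factorizations of the equation of the curve. Its extension to the boundary is obstructed exactly by $\{-1\}^{2\lfloor g/2\rfloor}$. This completes a theorem of Di Lorenzo and Pirisi in odd genus and corrects it in even genus.

## 1. Introduction

Throughout, $k$ is a field of characteristic $\ne2$, and
$$g\ge2,\qquad m=g+1,\qquad n=2g+2 .$$
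We let $M$ be any cycle module over $k$ in the sense of Rost [R]. If $\operatorname{char}k=3$, we assume that $M$ has no 3-torsion. This includes all $\ell$-torsion cycle modules with $\ell$ invertible in $k$.

We write $M(k)[r]$ for the $r$-torsion of $M(k)$, and put $\rho=\{-1\}$. The cycle module of mod 2 Galois cohomology is denoted by $\mathrm H=K^{\mathrm M}_*/2$. The branch divisor of an admissible double cover is étale of degree $n$. Its Galois–Stiefel–Whitney classes give invariants $w_1,\dots,w_m\in\operatorname{Inv}(\widetilde{\mathcal H}_g,\mathrm H)$.

### Previous results

Over algebraically closed fields, the invariants of $\mathcal H_g$ modulo a prime were computed by Pirisi for even $g$ and for $g=3$ [P2, P3], and by Di Lorenzo for odd $g$ [DL].

Over arbitrary fields, Di Lorenzo and Pirisi settled the case of even $g$ [DP1, DP2]. They constructed an exceptional invariant of degree $g+2$ and noted that their construction fails for odd $g$. For odd $g$ they determined $\operatorname{Inv}(\mathcal H_g,M)$ up to an extension by an unknown subgroup of $M(k)[2]$, shifted in degree by $g+2$.

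For $\widetilde{\mathcal H}_g$, the best result I know is the main theorem of [DP3]. It says that invariants with odd torsion coefficients are constant, and that for $M$ killed by a power of 2 there is an exact sequence
$$0\to\operatorname{Inv}(BS_n,M)\to\operatorname{Inv}(\widetilde{\mathcal H}_g,M)\to M(k)[2].\tag{1}$$
The last map lowers degree by $g+2$. For odd $g$, its image and the extension are left undetermined. For even $g$, it is asserted to be split surjective. (Statements and numbering from [DP3] refer to the arXiv version.)

### New results

We construct, for every $g$ and $k$, an explicit invariant $\beta\in\operatorname{Inv}^{g+2}(\mathcal H_g,\mathrm H)$. In the decompositions below, each summand is isomorphic to its group of coefficients.

**Theorem A.** *For every $g\ge2$,*
$$\operatorname{Inv}(\widetilde{\mathcal H}_g,M)=M(k)\oplus\bigoplus_{i=1}^{g+1}w_i\cdot M(k)[2]\ \oplus\ \beta\cdot T_g,$$
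*where*
$$T_g=\{\gamma\in M(k):\ 2\gamma=0,\ \ \rho^{2\lfloor g/2\rfloor}\gamma=0\}.$$

In the setting of (1), the summands other than $\beta\cdot T_g$ form $\operatorname{Inv}(BS_n,M)$ [GMS, DP2]. So the first map of (1) is always split, and its cokernel is $T_g$. In particular:

* If $\operatorname{char}k>0$ or $\sqrt{-1}\in k$, then $\rho^2=0$ in $\mathrm H(k)$. Hence $T_g=M(k)[2]$ in every genus.
* If $k=\mathbb R$ and $M=\mathrm H$, then $T_g=0$. Hence **the surjectivity asserted in [DP3] for even $g$ is false in general**. Remark 6.2 locates the gap.

Theorem A rests on a complete computation for $\mathcal H_g$. Let $q\in\operatorname{Inv}^2(\mathcal H_g,\mathrm H)$ be the Brauer class of the quotient conic, which is zero for even $g$. Put $N=4g+2$ for even $g$ and $N=8g+4$ for odd $g$. Let $\delta$ be the class of the discriminant modulo $N$-th powers (see §5).

**Theorem B.** *For odd $g$,*
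$$\operatorname{Inv}(\mathcal H_g,M)=M(k)\oplus\delta\cdot M(k)[N]\oplus\bigoplus_{i=2}^{g+1}w_i\cdot M(k)[2]\oplus q\cdot M(k)[2]\oplus\beta\cdot M(k)[2].$$
*For even $g$ the same holds without the summand involving $q$. In $\operatorname{Inv}(\mathcal H_g,\mathrm H)$ we have*
$$q^2=\rho^2q,\quad w_iq=\tbinom mi\rho^iq,\quad q\beta=0,\quad w_i\beta=\tbinom mi\rho^i\beta,\quad\beta^2=\rho^{g+2}\beta .$$

The products $w_iw_j$ are known [GMS], so these relations determine the ring. Theorem B is new for odd $g$. For even $g$ and torsion coefficients it recovers [DP1, DP2].

We also remove the restriction to prime-to-characteristic torsion from the Brauer group computation of [DP3].

**Theorem C.** *The full Brauer group of $\widetilde{\mathcal H}_g$ is $\operatorname{Br}(k)\oplus H^1(k,\mathbb Z/2)\oplus\mathbb Z/2$.*

Several ideas are borrowed. Formula (4) below, for curves whose conic has a point, is the construction of [DP1]. The induction along the discriminant in §5 follows the method of [P2, DP1]. Extracting cohomological invariants from quadratic forms is a standard technique [GMS]. The new ingredients are the form $\Phi$, formula (5), and the boundary computation. No earlier computation of the invariants of $\mathcal H_g$ or $\widetilde{\mathcal H}_g$ is used.

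## 2. Conventions and standard facts

**The stacks.** By [AV], an object of $\mathcal H_g$ is a triple $(P,L,f)$. Here $P$ is a smooth conic, $L$ is a line bundle of degree $m$, and $f\in H^0(P,L^2)$ has étale zero divisor $D$. The curve is obtained by extracting a square root of $f$.

A triple over a field $K$ is *split* if $P(K)\ne\emptyset$. For even $g$ every triple is split, since $L$ has odd degree. We write $P_{d,t}$ for the projective closure of $x^2-dy^2=t$. Its Brauer class is $\{d,t\}$.

An object of $\widetilde{\mathcal H}_g$ is a double cover $C\to P$ of nodal curves. On the smooth locus of $P$ it is branched along an étale divisor $D$ of degree $n$, and $(P,D)$ is stable of genus 0. Over a node the cover is either étale or, étale locally, the map from $uv=s$ to $zz'=s^2$ given by $z=u^2$, $z'=v^2$. This is a smooth Deligne–Mumford stack with $\mathcal H_g$ as a dense open substack. The locus where $P$ has at least two nodes has codimension 2 [HM, ACV, DP3].

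**(F1) Invariants** [P1, DP2]. An invariant assigns functorially to each point over a finitely generated field $K/k$ an element of $M(K)$, compatibly with specialization along geometric discrete valuation rings. In particular, its value at the generic point of a family over such a ring has residue zero.

For a smooth connected scheme $X$, evaluation at the generic point identifies $\operatorname{Inv}(X,M)$ with the group $A^0(X)\subset M(k(X))$ of elements having residue zero at all codimension one points. Invariants form a sheaf for smooth-Nisnevich covers, that is, smooth representable maps along which all field-valued points lift.

Consequently, on a smooth stack, restriction to a dense open substack is injective. An invariant of that substack extends if its residues vanish at all codimension one points of a smooth-Nisnevich cover by a scheme.

**(F2) Cycle modules** [R]. The groups $A^0$ are unchanged on passing to a vector bundle, and
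$$A^0(\mathbb G_m\times X)=A^0(X)\oplus\{c\}A^0(X),$$
where $c$ is the coordinate on $\mathbb G_m$. Restriction to a purely transcendental extension is injective. Residues can be computed on an étale neighbourhood with the same residue field.

For $\gamma\in M(k)[r]$, multiplication by $\gamma$ maps $K^{\mathrm M}_*/r$ to $M$, compatibly with residues. This defines the products in the theorems.

**(F3) Étale algebras** [GMS, §§24–25]. The total class $w=\sum w_i$ is multiplicative in products of algebras. We have $w(K)=1$ and $w(K[X]/(X^2-a))=1+\{a\}$. The class $w_1$ is the discriminant.

Serre's splitting principle says that a mod 2 invariant of étale algebras vanishes if it vanishes on all products of algebras of degree at most 2. Hence $w_i=0$ on algebras of degree less than $2i$. Since $\{a,a\}=\rho\{a\}$, it also gives, on algebras of degree $2m$,
$$w_iw_m=\tbinom mi\rho^iw_m.\tag{2}$$

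**(F4) Quadratic forms** [V, OVV]. Put $\langle\!\langle a_1,\dots,a_j\rangle\!\rangle=\bigotimes_i\langle1,-a_i\rangle$. Let $\mathrm I^j$ be the $j$-th power of the fundamental ideal of the Witt ring of $K$. There is an isomorphism $e_j:\mathrm I^j/\mathrm I^{j+1}\to\mathrm H^j(K)$ sending $\langle\!\langle a_1,\dots,a_j\rangle\!\rangle$ to $\{a_1,\dots,a_j\}$. Equalities of forms below are in the Witt ring, where $2=\langle\!\langle-1\rangle\!\rangle=2\langle2\rangle$.

Suppose $\Psi$ is an integer combination of nondegenerate symmetric bilinear bundles on a stack, and all its values over fields lie in $\mathrm I^j$. Then $e_j\Psi$ is an invariant. Indeed, over a henselian discrete valuation ring the generic value of $\Psi$ is the canonical lift of its special value, and this lifting commutes with $e_j$.

## 3. Invariants that vanish on split triples

**Lemma 3.1.** *Let $g$ be odd. If $a\in\operatorname{Inv}(\mathcal H_g,M)$ vanishes on all split triples, then $a=q\gamma$ for some $\gamma\in M(k)[2]$.*

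*Moreover, let $d,t$ be indeterminates. If $q\gamma$ vanishes on one triple with conic $P_{d,t}$ over a purely transcendental extension of $k(d,t)$, then $\gamma=0$.*

*Proof.* Let $V\to\mathbb G_m^2$ be the vector bundle with fibres $H^0(P_{d,t},\mathcal O(m))$, where $\mathcal O(1)$ is the hyperplane bundle of the plane. Let $V^\circ$ be the open set of sections with étale zero divisor. Taking $L=\mathcal O(m/2)$ gives a map $V^\circ\to\mathcal H_g$. Every field-valued point lifts along it, since every conic is some $P_{d,t}$ and a line bundle on a conic is determined by its degree.

At the generic point of the discriminant divisor $V\setminus V^\circ$, the section has exactly one multiple zero, of multiplicity 2. As the characteristic is not 2, this zero is rational over the residue field. By smoothness it lifts to a point of the conic over an étale neighbourhood with the same residue field. The invariant $a$ vanishes at the generic point of that neighbourhood, so its residue along the divisor is zero.

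Thus $a|_{V^\circ}$ lies in $A^0(V)=A^0(\mathbb G_m^2)$, and
$$a|_{V^\circ}=\gamma_0+\{d\}\gamma_1+\{t\}\gamma_2+\{d,t\}\gamma$$
with coefficients in $M(k)$. The conics $P_{1,t}$ and $P_{d,1}$ are split, so $\gamma_0=\gamma_1=\gamma_2=0$. The conic $P_{d^2,t}$ is split, so $2\gamma=0$. Hence $a=q\gamma$.

The last assertion follows by taking the residues of $\{d,t\}\gamma$ at $t=0$ and then at $d=0$. ∎

## 4. Construction of $\beta$

### Two quadratic forms

Let $(P,L,f)$ be a triple over $K$, and let $K^s$ be a separable closure. The letter $I$ ranges over the $m$-element subsets of $D(K^s)$, and $I^c$ is the complement of $I$.

The space $\ell_I=H^0(P_{K^s},L(-I))$ is a line. Multiplication of sections gives an isomorphism $\ell_I\otimes\ell_{I^c}\to K^sf$. Therefore
$$b(x,y)=\sum_I\frac{x_I\,y_{I^c}}{f}$$
is a nondegenerate symmetric bilinear form on $\bigoplus_I\ell_I$. It is Galois equivariant, so it descends to a form $\Phi$ over $K$.

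Similarly, consider the space with basis symbols $[I]$, in which $[I]$ pairs to 1 with $[I^c]$ and to 0 with all other basis vectors. It descends to a form $\Phi_0$ that depends only on the étale scheme $D$.

Both constructions work in families, by étale descent. So does the norm form $\nu_P$ of the quaternion algebra of $P$. For $P=P_{d,t}$ we have $\nu_P=\langle\!\langle d,t\rangle\!\rangle$. Define
$$\Psi=\Phi_0-2^{m-2}\nu_P-\Phi.\tag{3}$$

For $d\in K^*$, a *$d$-partition* is a decomposition $D(K^s)=D_+\sqcup D_-$ into two sets of size $m$ with the following property. Galois elements fixing $\sqrt d$ preserve both sets, and the others exchange them.

**Lemma 4.1.**

(a) *We have $\Phi_0\in\mathrm I^m$ and $e_m\Phi_0=w_m$.*

(b) *Suppose a $d$-partition is given. For $m/2\le i\le m$, let $\varphi_i$ be the orthogonal summand of $\Phi_0$ spanned by the $[I]$ with $\max(|I\cap D_+|,|I\cap D_-|)=i$. For $i>m/2$,*
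$$\varphi_i=\tbinom mi\langle2\rangle\langle\!\langle d\rangle\!\rangle .$$

(c) *If $m$ is odd and $D$ has a $d$-partition, then $w_m(D)=\rho^{m-1}\{d\}$.*

*Proof.* We use one elementary computation. Suppose that isotropic vectors $v,v'$ pair to 1, and that the Galois group permutes them as it permutes $\pm\sqrt a$. Then $v+v'$ and $\sqrt a\,(v-v')$ form a rational orthogonal basis. The descended plane is therefore $\langle2,-2a\rangle$.

(a) Suppose first that $D=D_1\sqcup\dots\sqcup D_m$, with $D_i$ quadratic of discriminant $a_i$. The subsets meeting each $D_i$ once span $\bigotimes_i\langle2,-2a_i\rangle$.

For any other $I$, consider the first $i$ with $|I\cap D_i|\ne1$. The subsets for which this intersection is all of $D_i$ span a Galois-stable Lagrangian of the remaining summand. Thus
$$\Phi_0=\langle2^m\rangle\langle\!\langle a_1,\dots,a_m\rangle\!\rangle .$$

Now suppose $\Phi_0\in\mathrm I^j$ for all $D$, where $j<m$. The invariant $e_j\Phi_0$ vanishes by the splitting principle, so $\Phi_0\in\mathrm I^{j+1}$ for all $D$. By induction $\Phi_0\in\mathrm I^m$. The splitting principle then gives $e_m\Phi_0=w_m$.

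(b) Let $Y_\pm$ be the $K^s$-space with basis the $i$-element subsets of $D_\pm$. If $|I\cap D_\pm|=i$, identify $[I]$ with the matrix unit sending $D_\mp\setminus I$ to $I\cap D_\pm$. Then $[I^c]$ is the transposed matrix unit. This identifies $\varphi_i\otimes K^s$, Galois equivariantly, with
$$\operatorname{Hom}(Y_-,Y_+)\oplus\operatorname{Hom}(Y_+,Y_-)\subset\operatorname{End}(Y_+\oplus Y_-),$$
equipped with the form $(X,X')\mapsto\operatorname{tr}(XX')$.

If $d$ is a square, each of the two summands is a Galois-stable Lagrangian, and both sides of the formula are zero.

Otherwise, by Galois descent, choose a basis $(y_\mu)$ of $Y_+$ fixed by $\operatorname{Gal}(K^s/K(\sqrt d))$. Let $(y'_\mu)$ be the conjugate basis of $Y_-$. Consider the matrix units
$$X_{\mu\lambda}:y'_\lambda\mapsto y_\mu,\qquad X'_{\mu\lambda}:y_\lambda\mapsto y'_\mu .$$
Conjugation exchanges $X_{\mu\lambda}$ and $X'_{\mu\lambda}$, while the form pairs $X_{\mu\lambda}$ with $X'_{\lambda\mu}$. The part with $\mu\ne\lambda$ is hyperbolic, because the units with $\mu<\lambda$ span a Galois-stable Lagrangian. Each of the $\binom mi$ planes with $\mu=\lambda$ contributes $\langle2,-2d\rangle$.

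(c) Summing (b) over $i>m/2$ gives $\Phi_0=2^{m-1}\langle\!\langle d\rangle\!\rangle$. Now apply (a). ∎

### Standard triples

Suppose $m=2r$ is even and $P=P_{d,t}$. Put $z=x+y\sqrt d$ and $\bar z=x-y\sqrt d$, so that $z\bar z=t$. Over $K^s$, the sections of the plane bundle $\mathcal O(j)$ on $P$ are the Laurent polynomials in $z$ with exponents in $[-j,j]$.

Let $D$ be an étale divisor of degree $2m$ in the affine part of $P$, with a $d$-partition. Put
$$\lambda_p=1-\frac z{z(p)}\quad(p\in D_+),\qquad\lambda_p=1-\frac{\bar z}{\bar z(p)}\quad(p\in D_-).$$
We have $\sigma\lambda_p=\lambda_{\sigma p}$ for every Galois element $\sigma$. So $\prod_p\lambda_p$ is a $K$-rational section of $\mathcal O(m)$, and its zero divisor is $D$. For $c\in K^*$ we call
$$\Big(P_{d,t},\ \mathcal O(r),\ f=c\prod_p\lambda_p\Big)$$
a *standard triple with constant $c$*.

**Lemma 4.2.**

(a) *For any $g$, if $p\in P(K)\setminus D$, then $\Psi=\langle\!\langle f(p)\rangle\!\rangle\Phi_0$. Here $f(p)$ is computed using any basis of the fibre $L_p$.*

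(b) *On a standard triple, $\Psi=\langle\!\langle c\rangle\!\rangle(\Phi_0-2^{m-2}\nu_P)$.*

*Proof.* (a) Choose $x_I\in\ell_I$ with $x_I(p)=1$. The Galois group permutes these vectors, and $x_Ix_{I^c}=f/f(p)$. Hence $\Phi=\langle f(p)\rangle\Phi_0$. Also $\nu_P=0$, since $P$ is split.

(b) Write $|I\cap D_+|=r+j$, and put
$$x_I=\bar z^{\,j}\prod_{p\in I}\lambda_p\quad(j\ge0),\qquad x_I=z^{-j}\prod_{p\in I}\lambda_p\quad(j\le0).$$
The exponents of $z$ in $x_I$ run from $-r$ to $r$, so $x_I$ generates $\ell_I$. We have $\sigma x_I=x_{\sigma I}$ and $x_Ix_{I^c}=t^{|j|}f/c$. Consequently
$$\Phi=\langle c\rangle\sum_{j=0}^r\langle t^j\rangle\varphi_{r+j}
=\langle c\rangle\Big(\Phi_0-\langle\!\langle t\rangle\!\rangle\sum_{j>0\text{ odd}}\varphi_{r+j}\Big).$$
By the symmetry of binomial coefficients,
$$\sum_{j>0\text{ odd}}\binom m{r+j}=\frac12\sum_{i\not\equiv r\ (2)}\binom mi=2^{m-2}.$$
Since $m\ge4$, we have $2^{m-2}\langle2\rangle=2^{m-2}$. Lemma 4.1(b) now gives $\Phi=\langle c\rangle(\Phi_0-2^{m-2}\langle\!\langle d,t\rangle\!\rangle)$. Substitute this in (3). ∎

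For odd $g$ we fix a test triple $\xi_0$. It is the standard triple with constant 1 over the rational function field $k(d,t,a_1,\dots,a_m)$ given by
$$f=\prod_{i=1}^m(1-a_iz)(1-a_i\bar z).$$
By Lemma 3.1, an invariant that vanishes on split triples and on $\xi_0$ is zero.

**Proposition 4.3.** *The class $\Psi$ lies in $\mathrm I^{m+1}$ for every triple. The invariant $\beta=e_{m+1}\Psi$ satisfies*
$$\beta=\{f(p)\}\,w_m\qquad\text{if }p\in P(K)\setminus D,\tag{4}$$
$$\beta=\{c\}\big(w_m+\rho^{m-2}\{d,t\}\big)\qquad\text{on a standard triple.}\tag{5}$$

*Proof.* Suppose $\Psi\in\mathrm I^j$ for all triples, where $0\le j\le m$. By Lemmas 4.1(a) and 4.2(a), the invariant $e_j\Psi$ vanishes on split triples. (If $K$ is finite, first pass to $K(T)$ to find a point outside $D$.)

For even $g$ this already gives $e_j\Psi=0$. For odd $g$, Lemma 4.2(b) gives $\Psi(\xi_0)=0$, so again $e_j\Psi=0$. Thus $\Psi\in\mathrm I^{j+1}$ for all triples, and induction proves the first claim.

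The two formulas follow by applying $e_{m+1}$ to Lemma 4.2. ∎

## 5. Proof of Theorem B

### Polynomials and binary forms

Let $Z_s\cong\mathbb A^s$ be the space of monic polynomials of degree $s$. Let $\Delta$ be the discriminant and $\Sigma_s$ its zero locus. Put $Z_s^\circ=Z_s\setminus\Sigma_s$ and $A_s=A^0(Z_s^\circ)$. Thus $A_0=A_1=M(k)$.

**Lemma 5.1.** *For $s\ge2$, every element of $A_s$ is uniquely of the form*
$$\gamma_0+\{\Delta\}\gamma_1+\sum_{i=2}^{\lfloor s/2\rfloor}w_i\gamma_i,\qquad\gamma_0,\gamma_1\in M(k),\quad\gamma_i\in M(k)[2]\ \ (i\ge2).$$

*Proof.* The map
$$\pi:\mathbb A^1\times Z_{s-2}\to\Sigma_s,\qquad(x,h)\mapsto(X-x)^2h,$$
is finite and birational, so it is the normalization. For $a\in A_s$, let $\partial a$ be its residue along $\Sigma_s$. All its other residues on $Z_s$ vanish. Since Rost's differential squares to zero, for every codimension one point $\eta$ of $\Sigma_s$ we have
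$$\sum_{\pi(\eta')=\eta}\operatorname{cor}_{k(\eta')/k(\eta)}\partial_{\eta'}(\partial a)=0.\tag{6}$$

Suppose $\eta'\in\mathbb A^1\times Z_{s-2}^\circ$. The corresponding polynomial has just one multiple root, of multiplicity 2 or 3. So $\eta'$ is the only point over $\eta$. The extension $k(\eta')/k(\eta)$ is trivial, except that it may be purely inseparable of degree 3 in characteristic 3. In that case $\operatorname{res}\circ\operatorname{cor}=3$, so the corestriction is still injective by our hypothesis on $M$.

Hence (6) shows that $\partial a\in A^0(\mathbb A^1\times Z_{s-2}^\circ)=A_{s-2}$. We obtain an exact sequence
$$0\to M(k)\to A_s\xrightarrow{\ \partial\ }A_{s-2}.$$

For $s\ge4$, apply (6) at the generic polynomial of the form $(X-x)^2(X-x')^2h$. There is one point $\eta'$ above it, and its field $k(x,x',h)$ is quadratic over $k(\eta)=k(x+x',xx',h)$. The residue at $\eta'$ is $\partial\partial a\in A_{s-4}$, which is defined over $k(h)$. Its corestriction is therefore twice itself. Since $k(\eta)/k(h)$ is purely transcendental,
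$$2\,\partial\partial a=0.\tag{7}$$

The multiplication map $Z_2\times Z_{s-2}\to Z_s$ is étale at coprime pairs. So, over the henselization at the generic point of $\Sigma_s$, the universal polynomial is a product of two factors. One is quadratic, with discriminant a uniformizer. The other has separable reduction $h$. By (F3),
$$\partial(\{\Delta\}\gamma)=\gamma,\qquad\partial(w_i\gamma)=w_{i-1}\gamma,$$
where $2\gamma=0$ in the second formula.

This proves the lemma for $s=2,3$. For $s\ge4$, write $\partial a$ in the stated form by induction. By (7), its coefficient of $\{\Delta\}$ is killed by 2, so in that term $\{\Delta\}$ may be replaced by $w_1$. The residue formulas and the exact sequence now give existence and uniqueness for $a$. ∎

Let $U$ be the space of binary forms of degree $n$ with nonzero discriminant $\operatorname{Disc}$. Let $c$ be the coefficient of $X^n$. The split triples are exactly those coming from points of $U$. By (4), $\beta|_U=\{c\}w_m$ at the generic point.

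**Lemma 5.2.** *Every element of $A^0(U)$ is uniquely $b+\beta\gamma$, where $\gamma\in M(k)[2]$ and*
$$b=\gamma_0+\{\operatorname{Disc}\}\gamma_1+\sum_{i=2}^mw_i\gamma_i\tag{8}$$
*with coefficients as in Lemma 5.1.*

*Proof.* The open set $c\ne0$ is $\mathbb G_m\times Z_n^\circ$. On it, $\operatorname{Disc}=c^{2n-2}\Delta$ and $2\{c,c\}=0$. By (F2) and Lemma 5.1, an element of $A^0(U)$ can therefore be written as $b+\{c\}b'$, with $b$ and $b'$ of the form (8).

Both $b$ and $b'$ are unramified on $U$. Taking the residue along $c=0$ shows that $b'$ restricts to zero on that divisor.

Restrict further to the forms $Yh(X,Y)$ with $h\in Z_{n-1}^\circ$. There $\operatorname{Disc}$ becomes $\Delta$, each $w_i$ becomes $w_i$, and $w_m=0$. By Lemma 5.1 for $s=n-1$, all coefficients of $b'$ vanish except possibly that of $w_m$. So $\{c\}b'=\beta\gamma$.

For uniqueness, suppose $b+\beta\gamma=0$. Setting $c=1$ shows that the coefficients of $b$ vanish. Then $\gamma=0$ by (F2) and Lemma 5.1. ∎

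### The invariant $\delta$

For $\lambda\in\mathbb G_m$ and $G\in\mathrm{GL}_2$ we have
$$\operatorname{Disc}(\lambda^2f\circ G)=\lambda^{4(n-1)}(\det G)^{n(n-1)}\operatorname{Disc}(f).\tag{9}$$
Note that $N=\gcd(4(n-1),\,n(n-1))$.

For even $g$, choose an isomorphism $(P,L)\cong(\mathbb P^1,\mathcal O_{\mathbb P^1}(m))$. By (9), $\operatorname{Disc}(f)$ is well defined modulo $N$-th powers.

For odd $g$, note that $\operatorname{Disc}$ is a $\mathrm{PGL}_2$-invariant polynomial on $H^0(\mathbb P^1,\omega^{-m})$. It therefore descends to $H^0(P,\omega_P^{-m})$ for every conic $P$. Choose an isomorphism $L\cong\omega_P^{-m/2}$. Changing it multiplies $\operatorname{Disc}(f)$ by a $4(n-1)$-th power, that is, an $N$-th power.

These choices can be made over any local ring. So in both cases we get an invariant $\delta=\{\operatorname{Disc}f\}$ with coefficients in $K^{\mathrm M}_*/N$. Modulo 2 it equals $w_1$: the two square classes agree over $K(P)$, and $K$ is algebraically closed in $K(P)$.

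### End of the proof

Let $a\in\operatorname{Inv}(\mathcal H_g,M)$, and write $a|_U$ as in Lemma 5.2. For an indeterminate $\lambda$, the forms $f$, $\lambda^2f$ and $f(\lambda X,Y)$ define isomorphic triples. So $a$, the $w_i$ and $\beta$ take the same values on all three, and hence so does $\{\operatorname{Disc}\}\gamma_1$. Using (9) and taking residues at $\lambda=0$, we get $N\gamma_1=0$.

Thus
$$a-\gamma_0-\delta\gamma_1-\sum_{i=2}^mw_i\gamma_i-\beta\gamma$$
is an invariant of $\mathcal H_g$ that vanishes on split triples. It is zero for even $g$, and it has the form $q\gamma'$ for odd $g$ by Lemma 3.1. The coefficients are unique by Lemmas 5.2 and 3.1.

The product relations hold on split triples, by $q=0$, (2) and (4). For odd $g$ it remains to check them on $\xi_0$. Its branch divisor consists of $m$ points with residue field generated by $\sqrt d$. So on $\xi_0$,
$$\beta=0,\qquad q=\{d,t\},\qquad w_i=\tbinom mi\{d\}^i .$$
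The relations follow from $\{a,a\}=\rho\{a\}$. This proves Theorem B. ∎

## 6. Proof of Theorem A

By (F1), we must decide which invariants in Theorem B extend to $\widetilde{\mathcal H}_g$. The constants and the classes $w_i\gamma_i$ extend, because $D$ is étale over the whole stack. Put $\varepsilon=2\lfloor g/2\rfloor$. Thus $\varepsilon=m-1$ for odd $m$, and $\varepsilon=m-2$ for even $m$.

### Sufficiency

**Proposition 6.1.** *Let $R$ be a henselian discrete valuation ring over $k$, with fraction field $K$, valuation $v$ and infinite residue field $\kappa$. Let $C\to P$ be an admissible cover over $R$ with smooth generic fibre, such that $P_\kappa$ has exactly one geometric node. Then the residue of $\beta(C_K)$ lies in $\rho^\varepsilon\,\mathrm H(\kappa)$.*

*Proof.* The class $w_m$ is unramified, since $D$ is étale over $R$.

*Case 1: the two components of $P_\kappa$ are defined over $\kappa$.* Each contains the rational node, so each is a projective line. Choose a smooth $\kappa$-point outside $D$ and lift it to a section $p$. The fibre of $C$ over $p$ is étale over $R$, so $f(p)$ has even valuation. By (4), $\beta$ is unramified.

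In the remaining cases the components are conjugate over $\kappa(\sqrt d)$ for some $d\in R^*$. Since $D$ is finite étale over the henselian ring $R$, sorting its points by the component to which they specialize gives a $d$-partition of $D_K$.

*Case 2: the components are conjugate and $m$ is odd.* The conic $P_K$ is split. By (4) and Lemma 4.1(c),
$$\beta=\rho^{m-1}\{f(p),d\}$$
for any $p\in P(K)\setminus D$. Its residue is a multiple of $\rho^{m-1}$.

*Case 3: the components are conjugate and $m$ is even.* The bundle $\omega_{P/R}^{-1}$ embeds $P$ as a conic in $\mathbb P^2_R$. Choose a line over $\kappa$ avoiding the node and $D$, lift it to $R$, and take it as the line at infinity.

The quadratic form defining $P$ is nondegenerate on the corresponding rank two submodule, which therefore splits off orthogonally. After diagonalizing and scaling, we have $P=P_{d,t}$ with $d\in R^*$ and $v(t)>0$. The divisor $D$ lies in the affine part.

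Let $D_+$ consist of the points specializing to the line $\bar z=0$, and $D_-$ of those specializing to $z=0$. The sections $f$ and $\prod_p\lambda_p$ have the same zero divisor on $P_K$. So the generic fibre is a standard triple, with some constant $c\in K^*$.

No point of $D$ specializes to the node. Hence $z(p)$ is a unit for $p\in D_+$, and $\bar z(p)$ is a unit for $p\in D_-$. It follows that $\prod_p\lambda_p$ is a unit at the generic point of $P_\kappa$. At that point $C\to P$ is étale, and a uniformizer of $R$ is a uniformizer of $P$. Therefore $v(c)$ is even.

After multiplying by a square, we may assume $c\in R^*$. By (5), the residue of $\beta$ is $v(t)\rho^{m-2}\{c,d\}$, with $c$ and $d$ reduced to $\kappa$. ∎

Now take a smooth-Nisnevich cover of $\widetilde{\mathcal H}_g$ by a scheme. Its dimension is at least $2g-1\ge3$, so its codimension one points have infinite residue fields. At such a point $P$ has at most one node. Apply Proposition 6.1 to the henselized local rings at those points lying over the boundary. It shows that $\beta\gamma$ has no residues when $\gamma\in T_g$. So $\beta\gamma$ extends by (F1).

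### Necessity

Suppose that
$$a=\delta\gamma_1+q\gamma'+\beta\gamma$$
extends, where the middle term is omitted for even $g$. We must show that $2\gamma_1=0$, $\gamma'=0$ and $\rho^\varepsilon\gamma=0$. We evaluate $a$ on three admissible families. All parameters below are independent indeterminates.

**Family 1 (any $g$).** Over $R=k(a_1,\dots,a_{n-2})[t]_{(t)}$, take
$$f=(X^2-t^2)\prod_{i=1}^{n-2}(X-a_i).$$
Let $P$ be the blow-up of $\mathbb P^1_R$ at $X=t=0$, with exceptional curve $E$. On $P$, the divisor of $f$ is $D+2E-n\cdot\infty$, where $D$ consists of $n$ disjoint sections in the smooth locus. Two of these sections meet $E$. So $f$ defines an admissible cover, étale over the node.

On the generic fibre $q=0$, and $\beta=0$ by (4) with $p=\infty$. The discriminant has valuation 2. The residue of $a$ is therefore $2\gamma_1$, which must vanish.

It follows that $\delta\gamma_1=w_1\gamma_1$. This class extends, so we may subtract it and assume $\gamma_1=0$.

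**Family 2 ($g$ odd).** Let $\kappa=k(c,d,a_1,\dots,a_m)$ and $R=\kappa[t]_{(t)}$. On $P=P_{d,t}$, take $L=\mathcal O(m/2)$ and
$$f=c\prod_{i=1}^m(1-a_iz)(1-a_i\bar z)=c\prod_{i=1}^m(1-2a_ix+a_i^2t).$$
At $t=0$, this section is nonzero at the node and has $m$ simple zeros on each geometric component. So it defines an admissible cover over $R$.

The generic fibre is a standard triple. By (5), the residue of $a$ is
$$\{d\}\gamma'+\{c,d\}\rho^{m-2}\gamma\in M(\kappa).$$
This must vanish. Taking residues at $c=0$ and then at $d=0$ gives $\rho^{m-2}\gamma=0$. The residue at $d=0$ then gives $\gamma'=0$.

**Family 3 ($g$ even).** Let $\kappa=k(d,a_1,\dots,a_m)$ and $R=\kappa[s]_{(s)}$. Take $P=P_{d,s^2}$, and let $C$ be its normalization in the quadratic extension generated by a square root of
$$\phi=2(x+s)\prod_{i=1}^m(1-a_ix).$$
The divisor $D$ cut out by $\prod_i(1-a_ix)$ is étale of degree $2m$ over $R$ and avoids the node. It has $m$ points on each geometric component of the special fibre.

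We check that $C\to P$ is admissible. The factor $x+s$ vanishes to order two along the section $(x,y)=(-s,0)$. The pole of $\phi$ at infinity has even order $m+1$. So, away from the node, $C\to P$ is a double cover branched exactly along $D$.

Near the node, $\prod_i(1-a_ix)$ is a unit. After adjoining $\sqrt d$ we have
$$z\bar z=s^2,\qquad 2(x+s)=(z+s)^2/z .$$
Étale locally, $C$ is therefore the normalization obtained by adjoining $\sqrt z$. This is $uv=s$, with $z=u^2$ and $\bar z=v^2$, as required.

At the rational point $p=(s,0)$ of the generic fibre, $\phi(p)=4s\prod_i(1-a_is)$ has valuation 1. The scheme $D_\kappa$ consists of $m$ copies of $\operatorname{Spec}\kappa(\sqrt d)$. By (4), the residue of $a=\beta\gamma$ is
$$w_m(D_\kappa)\gamma=\{d\}^m\gamma=\{d\}\rho^{m-1}\gamma .$$
Its vanishing forces $\rho^{m-1}\gamma=0$. This proves Theorem A. ∎

**Remark 6.2.** The proof of [DP3, Proposition 4.5] uses that the smooth locus of the universal conic is a smooth-Nisnevich cover. This fails at a pair of conjugate lines, whose only rational point is the node.

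The resulting failure of $\beta$ to extend is visible over $\mathbb R$. In Family 3, take $d=-1$ and distinct nonzero real numbers $a_i$. On the circle $x^2+y^2=s^2$, the function $\phi$ is nonnegative for small $s>0$ and nonpositive for small $s<0$. So $\beta$ jumps from $0$ to $\rho^{g+2}\ne0$ along a real arc of admissible covers.

## 7. Proof of Theorem C

**The 2-primary part.** We argue as in [DP3]. Let $\ell>1$ be a power of 2, and let $M^j(K)=H^j(K,\mu_\ell^{\otimes(j-1)})$. By [DP2], $\operatorname{Inv}^2(\widetilde{\mathcal H}_g,M)$ is the $\ell$-torsion of $H^2(\widetilde{\mathcal H}_g,\mathbb G_m)$, and these classes are represented by Azumaya algebras. Since $\deg\beta\ge4$, Theorem A identifies this group with
$$\operatorname{Br}(k)[\ell]\oplus H^1(k,\mathbb Z/2)\oplus\mathbb Z/2 .$$

**The odd part.** Put $B(-)=H^2(-,\mathbb G_m)\otimes\mathbb Z[1/2]$. It suffices to construct an injection $B(\widetilde{\mathcal H}_g)\to B(k)$ that is the identity on constant classes.

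Let $X\subset(\mathbb P^1)^n$ be the open set where at most one pair of coordinates coincides. Its complement has codimension 2. The quotient $X/\mathrm{PGL}_2$ is the open part of $\overline M_{0,n}$ consisting of the smooth curves and the one-nodal curves with a two-pointed component.

Put $\mathcal V=[X/(\mathrm{PGL}_2\times S_n)]$, and let $\mathcal U\subset\widetilde{\mathcal H}_g$ be its open preimage. The covers in $\mathcal U$ are étale over the node. Thus $\mathcal U\to\mathcal V$ is the $\mu_2$-gerbe of square roots of $\mathcal O(D)$. We claim that pullback gives
$$B(\widetilde{\mathcal H}_g)\hookrightarrow B(\mathcal U)\xleftarrow{\ \sim\ }B(\mathcal V)\hookrightarrow B([X/S_n])\hookrightarrow B(X)=B(k).$$
We justify the five steps in order.

1. Restriction to a dense open substack of a regular noetherian Deligne–Mumford stack is injective on $H^2(-,\mathbb G_m)$ [AM, Proposition 2.5].

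2. For a $\mu_2$-gerbe, the direct image of $\mathbb G_m$ is $\mathbb G_m$, and the higher direct images are killed by 2. The Leray spectral sequence gives the isomorphism.

3. The map $[X/S_n]\to\mathcal V$ is a $\mathrm{PGL}_2$-torsor, and $\mathrm{PGL}_2$ is the complement of a smooth quadric in $\mathbb P^3$. So the direct image of $\mathbb G_m$ is $\mathbb G_m$, and the first higher direct image has stalks $\mathbb Z/2$. The Leray spectral sequence gives injectivity.

4. We have $\mathcal O(X)^*=k^*$, and $\operatorname{Pic}X$ is the permutation module $\mathbb Z^n$. Shapiro's lemma gives $H^1(S_n,\mathbb Z^n)=0$. The group $H^2(S_n,k^*)$ is killed by 4, because $H_1(S_n,\mathbb Z)=H_2(S_n,\mathbb Z)=\mathbb Z/2$. The Hochschild–Serre spectral sequence gives injectivity.

5. Removing a closed subset of codimension at least 2 from a regular scheme does not change $H^2(-,\mathbb G_m)$, in any characteristic [Č]. Hence $H^2(X,\mathbb G_m)=\operatorname{Br}((\mathbb P^1_k)^n)=\operatorname{Br}(k)$.

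All these maps preserve constant classes. This proves Theorem C. ∎
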